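\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newenvironment{claimproof}{\par\noindent\emph{Proof:} }{\hfill$\lrcorner$\par\medskip}

\title{Subset Feedback Vertex Set in Time $n^{\ell/2+O(1)}$\\ on Chordal Graphs of Fixed Leafage $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The leafage of a chordal graph is the least number of leaves of a tree whose subtrees represent the graph.
In the \textsc{Subset Feedback Vertex Set} (SFVS) problem, we must delete vertices of least total weight so that no cycle passes through a prescribed set $S$.
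Papadopoulos and Tzimas solved SFVS in $O(n^{2\ell+1})$ time on chordal graphs of leafage $\ell$ and proved it W[1]-hard parameterized by $\ell$.
They asked whether the unweighted problem is fixed-parameter tractable.
We give an algorithm with running time $\ell^{O(\ell)}n^{(\ell+3)/2}$ for every $\ell\geq3$, which lowers the coefficient of $\ell$ in the exponent from $2$ to $1/2$.
This coefficient is optimal among combinatorial algorithms unless $k$-\textsc{Clique} has a combinatorial algorithm that is polynomially faster than exhaustive search.
The lower bound already holds on undirected path graphs.
Finally, we answer the question above by showing that unweighted SFVS is W[1]-hard parameterized by the leafage.
\end{abstract}

\section{Introduction}
Interval graphs are represented on a path and chordal graphs on a tree, and many problems become hard in the passage from one class to the other.
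The \emph{leafage} of Lin, McKee and West~\cite{LMW} grades this passage by the number of leaves that the tree needs.
We study how it governs the complexity of \textsc{Subset Feedback Vertex Set} (SFVS).
The input is a vertex-weighted graph with a set $S$ of vertices, and the task is to find a lightest set of vertices that meets every cycle through a vertex of $S$.
The problem is polynomial-time solvable on interval graphs~\cite{PT19} and NP-complete on split graphs~\cite{FHKPV}.

Leafage does not affect all problems in the same way.
\textsc{Dominating Set}, \textsc{Connected Dominating Set} and \textsc{Steiner Tree} are fixed-parameter tractable in the leafage~\cite{FGR,GMSST}, whereas \textsc{Multicut with Undeletable Terminals} and \textsc{Minimum Membership Dominating Set} are W[1]-hard~\cite{GMSST,TWSZ}.
For SFVS on $n$-vertex graphs of leafage $\ell$, the mim-width algorithm of Bergougnoux, Papadopoulos and Telle~\cite{BPT} takes $n^{O(\ell^2)}$ time.
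Papadopoulos and Tzimas~\cite{PT} improved this to $O(n^{2\ell+1})$, which is the best bound that we know of.
They also proved that the weighted problem is W[1]-hard, by turning an instance of $k$-\textsc{Clique} into a tree model with $\Theta(k^2)$ leaves.
They left open whether the unweighted problem is fixed-parameter tractable.

Our main result is an algorithm for weighted SFVS with running time $\ell^{O(\ell)}n^{(\ell+3)/2}$ for $\ell\geq3$.
It is faster for every fixed $\ell\geq 3$.
For leafage three, the first case beyond interval graphs, the bound drops from $O(n^7)$ to $O(n^3)$.

The algorithm of~\cite{PT} remembers, in each direction of the tree, the two chosen vertices that reach farthest.
We instead record a single threshold in each direction, namely the first edge that is used by at most one chosen vertex.
Choosing the thresholds is then a problem on $n$ orthants in at most $\ell$ dimensions.
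We apply the space partition that Overmars and Yap~\cite{OY} designed for Klee's measure problem, and that Dobkin, Eppstein and Mitchell~\cite{DEM} used for the discrepancy of orthants.
Within a cell of this partition the thresholds still interact, through the vertices that pass them.
However, each threshold is passed at most once, and this leaves at most one cycle in each component of the interaction graph.
A cell can therefore be processed by dynamic programming.

We complement the algorithm by a reduction from $k$-\textsc{Clique} on $q$ vertices to SFVS on undirected path graphs with $O(k^2q^2)$ vertices and leafage at most $k$.
The \emph{combinatorial clique hypothesis} (see~\cite{ABV}) says that, for all fixed $k\geq3$ and $\varepsilon>0$, no combinatorial algorithm solves $k$-\textsc{Clique} in $O(q^{k-\varepsilon})$ time.
As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication and related algebraic methods. Our algorithm uses no such methods.
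Under this hypothesis, the best exponent of a combinatorial algorithm for SFVS lies between $\ell/2$ and $(\ell+3)/2$ for every $\ell\geq5$.
Encoding a clique with one coordinate per vertex and quadratically many objects goes back to Chan's lower bound for Klee's measure problem~\cite{Chan}; see also~\cite{BDT}.
The difficulty here is that our objects are orthants of positive weight that all point in the same direction.
We use neither the Exponential Time Hypothesis nor the weighted clique hypotheses, whose refutations have recently been announced (see~\cite{AV,CIMY}).

Finally, we prove that unweighted SFVS is W[1]-hard parameterized by the leafage.
Weights cannot simply be replaced by true twins, since two twins form a triangle with every common neighbor in $S$.
We construct instead an unweighted interval graph whose optimal solutions compare two numbers.
Table~\ref{tab:results} collects the results.

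\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
 & Papadopoulos and Tzimas~\cite{PT} & This paper\\ \hline
Time for fixed $\ell\geq3$ & $O(n^{2\ell+1})$ & $O(n^{(\ell+3)/2})$, Theorem~\ref{theo:algorithm}\\
Leaves encoding $k$-\textsc{Clique} & $k(k+3)/2$ & $k$, Theorem~\ref{theo:tight}\\
Unweighted problem & in XP & W[1]-hard, Theorem~\ref{theo:unweighted}
\end{tabular}
\caption{SFVS on chordal graphs of leafage $\ell$.}\label{tab:results}
\end{table}

\section{Preliminaries}
Graphs are finite and simple, $n$ is the number of vertices of the input graph $G$, and $[p]=\{1,\ldots,p\}$.
Each vertex $v$ has a weight $w(v)\geq0$, and $w(U)$ is the total weight of a set $U$.
Adding, subtracting and comparing weights takes constant time.
A maximum over the empty set is $-\infty$.

\paragraph*{Tree models and leafage}
A \emph{tree model} of $G$ consists of a \emph{host tree} $T$ and a subtree $T_v$ for each vertex $v$, such that two vertices are adjacent exactly when their subtrees share a node.
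The graphs with a tree model are the chordal graphs~\cite{Gavril}.
If every $T_v$ can be taken to be a path, then $G$ is an \emph{undirected path graph}.
The \emph{bag} of a node $t$ is $B_t=\{v:t\in V(T_v)\}$, and we say that the vertices of $B_t$ \emph{contain} $t$.
The \emph{leafage} of $G$ is the least number of leaves of a host tree of $G$.
For a connected chordal graph, a tree model with this number of leaves and at most $n$ nodes can be computed in $O(n^3)$ time~\cite{HS}.
A \emph{spider} is a tree formed by a \emph{center} and disjoint paths, called \emph{legs}, each attached to the center by one of its ends.

\paragraph*{$S$-forests}
A set $F\subseteq V(G)$ is an \emph{$S$-forest} if no cycle of $G[F]$ meets $S$.
Solving SFVS amounts to finding an $S$-forest of maximum weight.
We call a set of vertices \emph{safe} if it has at most two vertices or is disjoint from $S$.
We call it \emph{thin} if it has at most two vertices and at most one of them lies outside $S$.

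\begin{observation}\label{obs:safe}
A set $F$ is an $S$-forest if and only if $F\cap B_t$ is safe for every node $t$.
\end{observation}
\begin{proof}
Bags are cliques, so an unsafe set $F\cap B_t$ contains a triangle that meets $S$.
Conversely, a shortest cycle of $G[F]$ that meets $S$ has no chord and is therefore a triangle.
By the Helly property of subtrees, this triangle lies in a bag.
\end{proof}

\paragraph*{Cliques}
An instance of \textsc{Multicolored Clique} is a graph $\Gamma$ with a partition of its vertices into sets $V_i=\{v_i^1,\ldots,v_i^q\}$, $i\in[k]$.
The question is whether some clique meets every $V_i$.
The problem is W[1]-hard parameterized by $k$~\cite{FHRV,Pietrzak}.
An instance of $k$-\textsc{Clique} on $q$ vertices is brought into this form by taking $k$ copies of its vertex set.

\section{Rooted tree models and their frontiers}\label{sec:frontiers}
Consider a tree model with at most $n$ nodes and at most $\ell$ leaves, where $\ell\geq3$.
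We attach a new node with an empty bag to every leaf (two such nodes if $T$ is a single node), and we root $T$ at one of the new nodes, say $\rho$.
Now $T$ has at most $2n+1$ nodes.
At most $\ell-1$ of them are childless, and these have empty bags.

We write $s\leq t$ if $s$ is a descendant of $t$, possibly $s=t$.
Let $r(v)$ be the highest node of $T_v$, and put
\[
V_t=\{v:r(v)\leq t\},\qquad \partial_t=B_t\setminus V_t .
\]
Thus $\partial_t$ consists of the vertices that contain both $t$ and its parent.
Our subproblems are of the kind used in~\cite{PT}, but with at most two boundary vertices.
For every thin set $Y\subseteq\partial_t$, let
\[
A(t,Y)=\max\{w(U): U\subseteq V_t \text{ and } U\cup Y \text{ is an $S$-forest}\}.
\]
We want $A(\rho,\emptyset)$.
For a childless node $t$ the only value is $A(t,\emptyset)=0$.

\begin{definition}
A \emph{frontier} of $t$ is a set $R$ of descendants of $t$ that has exactly one node on each path from $t$ down to a childless node.
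It is \emph{proper} if $R\neq\{t\}$.
Its \emph{region} consists of the nodes $s\leq t$ that are not descendants of any node of $R$.
We let $V_{t,R}=V_t\setminus\bigcup_{c\in R}V_c$, which is the set of vertices whose highest node lies in the region.
\end{definition}

Frontiers allow us to pass in one step over a part of the tree in which no vertex of $S$ is chosen.
For a frontier $R$ of $t$ and a set $Y\subseteq\partial_t\setminus S$ with $|Y|\leq1$, define
\begin{equation}\label{eq:D}
D(t,Y,R)=\max_K\Big\{w(K)+\sum_{c\in R}A\big(c,(K\cup Y)\cap\partial_c\big)\Big\},
\end{equation}
where $K$ ranges over the subsets of $V_{t,R}\setminus S$ such that $|(K\cup Y)\cap\partial_c|\leq1$ for all $c\in R$.
Note that $D(t,Y,\{t\})=A(t,Y)$.

\begin{lemma}\label{lem:recurrence}
Let $t$ be a node with at least one child and let $Y\subseteq\partial_t$ be thin.
Then $A(t,Y)$ is the largest of the following values:
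\begin{itemize}
\item[(i)] $w(Z\setminus Y)+\sum_{c\text{ child of }t}A(c,Z\cap\partial_c)$, for every thin $Z\subseteq B_t$ with $Z\cap\partial_t=Y$;
\item[(ii)] $D(t,Y,R)$, for every proper frontier $R$ of $t$, provided that $Y\cap S=\emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R$ be a proper frontier of $t$.
Every $U\subseteq V_t$ is the disjoint union of a set $K\subseteq V_{t,R}$ and sets $U_c\subseteq V_c$, $c\in R$.
Put $F=U\cup Y$ and $Y_c=(K\cup Y)\cap\partial_c=F\cap\partial_c$.
Since subtrees are connected,
\[
F\cap B_s=\begin{cases}
(K\cup Y)\cap B_s & \text{if $s$ is in the region of $R$,}\\
(U_c\cup Y_c)\cap B_s & \text{if $s\leq c$ for some $c\in R$,}\\
Y\cap B_s & \text{otherwise.}
\end{cases}
\]
Hence $F$ is an $S$-forest whenever $K\cup Y$ is safe and every $U_c\cup Y_c$ is an $S$-forest.
In (ii), the set $K\cup Y$ is disjoint from $S$.
In (i), we take for $R$ the children of $t$ and $K=Z\setminus Y$, so that $K\cup Y$ is thin.
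Thus none of the listed values exceeds $A(t,Y)$.

Conversely, let $U$ attain $A(t,Y)$ and let $F=U\cup Y$.
For any proper frontier whose sets $Y_c$ are thin, we have $w(U)\leq w(K)+\sum_c A(c,Y_c)$.
Call a node $s$ \emph{heavy} if $F\cap B_s$ has at least two vertices outside $S$.
In that case $F\cap B_s$ is disjoint from $S$, because it is safe.
If $t$ is not heavy, then $Z=F\cap B_t$ is thin, and its value in (i) is at least $w(U)$.

Suppose that $t$ is heavy. Then $Y\cap S=\emptyset$, and so $|Y|\leq1$.
Let $R$ consist of the maximal nodes among all $c<t$ with $|F\cap\partial_c|\leq1$.
Childless nodes satisfy this inequality, so $R$ is a proper frontier.
Every node $s\neq t$ of its region shares at least two vertices of $F$ with its parent.
If the parent is heavy, then these vertices are outside $S$, and $s$ is heavy as well.
By induction the whole region is heavy.
Therefore $K=U\cap V_{t,R}$ is disjoint from $S$, and $D(t,Y,R)\geq w(U)$.
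\end{proof}

A \emph{segment} is a maximal downward path of $T$ in which every node except the lowest has exactly one child.
The segments partition the nodes of $T$, and there are fewer than $2\ell$ of them.
The frontiers of $t$ with a single node are the sets $\{c\}$ such that $c\leq t$ lies in the segment of $t$.
They are easy to handle.

\begin{lemma}\label{lem:single}
Let $c<t$ lie in one segment.
Given the values $A(c,\cdot)$, all values $D(t,\cdot,\{c\})$ can be computed in $O(n)$ total time.
\end{lemma}
\begin{proof}
In~\eqref{eq:D} we may put all vertices of $V_t\setminus(V_c\cup S\cup\partial_c)$ into $K$. Let $W$ be their weight.
If $Y\cap\partial_c\neq\emptyset$, then $D(t,Y,\{c\})=W+A(c,Y)$.
Otherwise it equals $W$ plus the largest of $A(c,\emptyset)$ and the numbers $w(v)+A(c,\{v\})$ with $v\in(V_t\cap\partial_c)\setminus S$.
This second value does not depend on $Y$.
\end{proof}

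\section{SFVS on graphs with bounded leafage}\label{sec:algorithm}
It remains to optimize over the frontiers with several nodes, without listing them.
We first solve this task in a geometric form.

\begin{definition}
An instance of the \emph{threshold problem} of dimension $d\geq2$ and size $N$ has a grid $[N_1]\times\cdots\times[N_d]$ with all $N_i\leq N$, and a set $X$ of at most $N$ \emph{items}.
Each item $x$ has a weight $w(x)\geq0$ and a point $p(x)\in\{0,\ldots,N\}^d$.
It \emph{crosses} a grid point $b$ in coordinate $i$ if $p_i(x)\geq b_i$.
For each $i\in[d]$ and $\beta\in[N_i]$ we are also given numbers $f_i(\beta,\bot)$ and $f_i(\beta,x)$, the latter for the items with $p_i(x)\geq\beta$.

A \emph{solution} is a pair of a grid point $b$ and a set $K\subseteq X$ such that, in each coordinate $i$, at most one item of $K$ crosses $b$.
Let $x_i$ be this item, or $\bot$ if there is none.
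The \emph{value} of the solution is $w(K)+\sum_{i\in[d]} f_i(b_i,x_i)$.
The task is to find, for every $\beta\in[N_1]$ and $y\in X\cup\{\bot\}$, the maximum value of a solution with $b_1=\beta$ and $x_1=y$.
\end{definition}

Let $\nu=\lceil\sqrt N\rceil$.
A \emph{cell} is a product $I_1\times\cdots\times I_d$ of non-empty intervals $I_i\subseteq[N_i]$.
An item $x$ is \emph{undecided} in coordinate $i$ of the cell if $\min I_i\leq p_i(x)<\max I_i$.
Otherwise $x$ crosses in coordinate $i$ either all points of the cell or none.
The next lemma is the partition of Overmars and Yap~\cite{OY}. We include a proof of the form that we need.

\begin{lemma}\label{lem:cells}
The grid can be partitioned into $d^{O(d)}\nu^d$ cells such that, in every cell,
\begin{itemize}
\item[(1)] each interval $I_i$ has at most $\nu$ elements,
\item[(2)] at most $\nu$ items are undecided in each coordinate, and
\item[(3)] each item is undecided in at most one coordinate.
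\end{itemize}
The cells can be listed in $d^{O(d)}\nu^dN$ time.
\end{lemma}
\begin{proof}
We choose the intervals coordinate by coordinate.
To \emph{cut at} $a$ means to separate $a$ from $a+1$.
After a cut at $p_i(x)$, the item $x$ cannot be undecided in coordinate $i$.
Given $I_1,\ldots,I_{i-1}$, sort the items by $p_i$ and cut $[N_i]$
\begin{itemize}
\item at all multiples of $\nu$,
\item at $p_i(x)$ for every $\nu$-th item $x$ of the sorted list, and
\item at $p_i(x)$ for every item $x$ that is undecided in one of the first $i-1$ coordinates.
\end{itemize}
We continue with each resulting interval as $I_i$.
The three kinds of cuts ensure (1), (2) and (3), respectively.
For (2), note that the items undecided in coordinate $i$ are consecutive in the sorted list.
There are at most $\nu+\nu+(i-1)\nu$ cuts, so we obtain at most $\prod_{i\in[d]}(i+2)\nu$ cells.
Each step takes $O(dN)$ time.
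\end{proof}

\begin{lemma}\label{lem:threshold}
The threshold problem can be solved in $d^{O(d)}N^{(d+3)/2}$ time.
\end{lemma}
\begin{proof}
Fix a cell of Lemma~\ref{lem:cells} and consider the solutions $(b,K)$ with $b$ in the cell.
Let $C(x,b)$ be the set of coordinates in which $x$ crosses $b$.
Adding an item with $C(x,b)=\emptyset$ to $K$ changes no $x_i$ and does not lower the value.
So we consider only the solutions that contain all such items.
By (3), whether $C(x,b)$ is empty depends on at most one coordinate of $b$.
The total weight of these items is therefore $\sum_i g_i(b_i)$, for tables $g_i$ that can be computed in $O(dN\nu)$ time.

The other items $x$ of $K$ have pairwise disjoint non-empty sets $C(x,b)$.
Let $\mathcal C$ be the family of these sets, and let $z_C$ be the item with set $C\in\mathcal C$.
Let $j(C)$ be the coordinate in which $z_C$ is undecided, or $\bot$ if there is none.
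We call $(\mathcal C,j)$ the \emph{pattern} of the solution.
There are at most $(d+1)^{2d}$ patterns, and we treat each one separately.

Fix a pattern and regard the $b_i$ and the $z_C$ as variables.
The domain of $b_i$ is $I_i$.
The domain of $z_C$ consists of the items that satisfy two conditions:
\begin{itemize}
\item they are undecided in coordinate $j(C)$, or in no coordinate if $j(C)=\bot$;
\item for every $i\neq j(C)$, they cross the points of the cell in coordinate $i$ if and only if $i\in C$.
\end{itemize}
If $j(C)\neq\bot$, we add the constraint that $p_{j(C)}(z_C)\geq b_{j(C)}$ holds if and only if $j(C)\in C$.
In a feasible assignment we then have $C(z_C,b)=C$ for all $C\in\mathcal C$.
In particular, the items $z_C$ are distinct and none of them is counted in $\sum_i g_i(b_i)$.
Thus the feasible assignments correspond exactly to the solutions with the given pattern, and the value is
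\[
\sum_{i\in[d]}g_i(b_i)+\sum_{i\notin\bigcup\mathcal C}f_i(b_i,\bot)
+\sum_{C\in\mathcal C}\Big(w(z_C)+\sum_{i\in C}f_i(b_i,z_C)\Big).
\]

Draw an arc from $b_i$ to $z_C$ when $i\in C$, and an arc from $z_C$ to $b_{j(C)}$ when $j(C)\neq\bot$.
Every term and every constraint involves one variable or the two ends of an arc.
Since the sets of $\mathcal C$ are disjoint, every variable has out-degree at most one.
We optimize the connected components independently. They are of two kinds.
\begin{itemize}
\item A component with a variable of out-degree zero is a tree.
We root it and compute, from the leaves upwards, the optimum of each subtree for every value of its top variable.
Each arc joins a domain of size at most $\nu$ to a domain of size at most $N$, so this takes $O(dN\nu)$ time.
\item Any other component has exactly one cycle, possibly of length two.
Each of its variables $z_C$ has $j(C)\neq\bot$, so all its domains have size at most $\nu$ by (1) and (2).
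We try all values of one variable $b_i$ on the cycle and solve the remaining forest as above.
This takes $O(d\nu^3)$ time.
\end{itemize}

The same computation gives the optimum for each pair $(b_1,x_1)$.
If $1\notin\bigcup\mathcal C$, then $x_1=\bot$, and we use $b_1$ as a root unless it is the variable being tried.
If $1\in C\in\mathcal C$, then $x_1=z_C$.
When $b_1$ is the variable being tried, we use $z_C$ as a root.
Otherwise the arc from $b_1$ to $z_C$ is an edge of the forest.
We delete it, root its two sides at $b_1$ and $z_C$, and combine the two tables with $f_1(b_1,z_C)$ for each of the at most $N\nu$ pairs of values.

Each cell and pattern thus costs $O(dN^{3/2})$ time, including the update of the output table.
As there are $d^{O(d)}N^{d/2}$ pairs of a cell and a pattern, the lemma follows.
\end{proof}

We now return to the rooted tree model of Section~\ref{sec:frontiers}.

\begin{lemma}\label{lem:multi}
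Let $P_1$ be a segment.
Suppose that $D(s,\cdot,\{c\})$ is known for all $c\leq s$ that lie in a common segment below $P_1$.
Then in $\ell^{O(\ell)}n^{(\ell+3)/2}$ total time we can compute, for all $t\in P_1$ and all $Y\subseteq\partial_t\setminus S$ with $|Y|\leq1$, the maximum of $D(t,Y,R)$ over the frontiers $R$ of $t$ with $|R|\geq2$.
\end{lemma}
\begin{proof}
Such a frontier has at most $\ell-1$ nodes, and they lie in distinct segments $P_2,\ldots,P_d$ below $P_1$. Thus $d\leq\ell$.
Any choice of one node from each of $P_2,\ldots,P_d$ is then a frontier of every $t\in P_1$.
There are at most $4^\ell$ possibilities for these segments, and we solve one threshold problem for each.

Number the nodes of $P_i$ as $t_{i,1},\ldots,t_{i,N_i}$, going upwards for $i=1$ and downwards for $i\geq2$.
Write $h_i=t_{i,1}$, and let $T_0$ be the region of the frontier $\{h_2,\ldots,h_d\}$ of $h_1$.
The set $X$ of items consists of the vertices outside $S$ whose subtrees meet $T_0$, with their own weights.
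Since $T_x$ is connected, for all $x\in X$ and $i\in[d]$ there is a number $p_i(x)\in\{0,\ldots,N_i\}$ such that
\[
x\in\partial_{t_{i,\beta}}\iff p_i(x)\geq\beta .
\]
Let $L_\beta$ be the set of vertices outside $S$ whose subtrees lie within $\{t_{1,2},\ldots,t_{1,\beta}\}$. We put
\begin{align*}
f_1(\beta,\bot)&=w(L_\beta), & f_1(\beta,x)&=w(L_\beta)-w(x),\\
f_i(\beta,\bot)&=D(h_i,\emptyset,\{t_{i,\beta}\}), & f_i(\beta,x)&=D(h_i,\{x\},\{t_{i,\beta}\})\qquad(i\geq2).
\end{align*}
The instance has size at most $2n+1$ and is built in $O(dn^2)$ time.

Fix a grid point $b$, and let $t=t_{1,b_1}$, $c_i=t_{i,b_i}$ and $R=\{c_2,\ldots,c_d\}$.
Given $Y$, let $y$ be the element of $Y\cap X$, or $\bot$ if there is none.
We show that $D(t,Y,R)$ is the maximum value of a solution with grid point $b$ and $x_1=y$.
The set $V_{t,R}\setminus S$, from which $K$ is chosen in~\eqref{eq:D}, is the disjoint union of
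\[
X\setminus\partial_t,\qquad L_{b_1},\qquad\text{and}\qquad W_i=V_{h_i}\setminus(V_{c_i}\cup S)\quad(2\leq i\leq d).
\]
The vertices of $L_{b_1}$ and of $Y\setminus X$ belong to no $\partial_{c_i}$, so we may assume that $L_{b_1}\subseteq K$.
The admissible choices of $K'=(K\cup Y)\cap X$ are exactly those for which $(b,K')$ is a solution with $x_1=y$.
For such a choice, the vertices of $K$ in $X\cup L_{b_1}$ weigh $w(K')+f_1(b_1,x_1)$.

A vertex of $W_i$ belongs to no $\partial_{c_j}$ with $j\neq i$.
So, once $K'$ is fixed, the sets $K\cap W_i$ are chosen independently.
The $i$-th choice depends on $K'$ only through $K'\cap\partial_{c_i}$, which is $\{x_i\}$, or empty if $x_i=\bot$.
By~\eqref{eq:D}, the best value of $w(K\cap W_i)+A(c_i,(K\cup Y)\cap\partial_{c_i})$ is $f_i(b_i,x_i)$.
This proves the assertion, and Lemma~\ref{lem:threshold} supplies all the required maxima.
\end{proof}

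\begin{theorem}\label{theo:algorithm}
For $\ell\geq3$, \textsc{Subset Feedback Vertex Set} can be solved in $\ell^{O(\ell)}n^{(\ell+3)/2}$ time on vertex-weighted chordal graphs of leafage at most $\ell$.
\end{theorem}
\begin{proof}
Each connected component has leafage at most $\ell$ and can be solved separately.
For a connected graph, we compute a tree model with fewest leaves~\cite{HS} and root it as in Section~\ref{sec:frontiers}.

We process the segments from the bottom up.
For each segment we first apply Lemma~\ref{lem:multi} and then visit its nodes in increasing order.
At a node $t$ we apply Lemma~\ref{lem:single} to all $c<t$ in the segment, and we evaluate the expressions in Lemma~\ref{lem:recurrence}(i).
Lemma~\ref{lem:recurrence} now gives all values $A(t,\cdot)$, and with them all values $D(t,\cdot,\{t\})$.
At the end we obtain $A(\rho,\emptyset)$.
Tracing back the maximizing choices yields an optimal $S$-forest, whose complement we return.

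There are $O(n^2)$ thin subsets of each bag, and each one costs constant time per child.
So the expressions in (i) take $O(n^3)$ time in total.
The same bound holds for the tree model and for all applications of Lemma~\ref{lem:single}.
Lemma~\ref{lem:multi} is applied fewer than $2\ell$ times.
Since $(\ell+3)/2\geq3$, the stated bound follows.
\end{proof}

\section{SFVS on undirected path graphs with bounded leafage}\label{sec:tight}
We now show that one leaf per clique vertex suffices to encode \textsc{Multicolored Clique}.
The host tree is a spider, and a threshold on leg $i$ selects a number $u_i\in[q]$.
Paths of positive weight between legs $i$ and $j$ can reward the adjacency of the selected vertices, but only together with an unwanted term $3u_iu_j$.
To cancel these terms we pass the partial sum $u_1+\cdots+u_{j-1}$ to leg $j$, using the one vertex that may cross its threshold.

We first describe a single leg.
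Let $\kappa=kq$.
A \emph{state} is a pair $\alpha=(u,\sigma)$ of integers with $u\in[q]$ and $0\leq\sigma\leq\kappa-q$.
There are $P\leq kq^2$ states.
Let $\pi(\alpha)\in[P]$ be the rank of $\alpha$ in the lexicographic order, with $u$ compared first.
Starting next to the center, which we denote by $a_0$, the nodes of the leg are
\[
a_1,\ldots,a_P,\quad b_0,\ldots,b_{\kappa+1},\quad c_0,\ldots,c_{\kappa+1},\quad d_0,\ldots,d_\kappa .
\]
The leg carries the following \emph{local} vertices, with weights $w_1$, where $H=7\kappa$.
\begin{center}
\begin{tabular}{l|l|c|l}
vertex & path & in $S$ & $w_1$\\ \hline
$J_\alpha$, for each state $\alpha=(u,\sigma)$ & from $a_{\pi(\alpha)}$ to $c_\sigma$ & yes & $H+\sigma$\\
$K_\sigma$, for $0\leq\sigma\leq\kappa$ & from $c_{\sigma+1}$ to $d_\sigma$ & yes & $H+2\sigma$\\
$L_\sigma$, for $0\leq\sigma\leq\kappa$ & from $b_{\sigma+1}$ to $d_\sigma$ & yes & $2H+3\sigma$\\
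three \emph{dots} for each $\tau\in[\kappa]$ & the node $d_\tau$ & no & $2$
\end{tabular}
\end{center}
We call $\sigma$ the \emph{index} of $J_{(u,\sigma)}$, $K_\sigma$ and $L_\sigma$.
For a state $\alpha=(u,\sigma)$, let $F_\alpha$ consist of $J_\alpha$, $K_\sigma$, $L_\sigma$ and all dots at the nodes $d_\tau$ with $\tau>\sigma$.

\begin{lemma}\label{lem:leg}
Every $S$-forest $F$ of local vertices of one leg has $w_1(F)\leq4H+6\kappa$.
The $S$-forests that attain this bound are exactly the sets $F_\alpha$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:safe}, $F_\alpha$ is an $S$-forest. Its weight is $4H+6\sigma+6(\kappa-\sigma)$.

Let $F$ have $n_J$, $n_K$ and $n_L$ vertices of the types $J$, $K$ and $L$.
The node $b_{\kappa+1}$ gives $n_J+n_L\leq2$, and the node $c_{\kappa+1}$ gives $n_K+n_L\leq2$.
The sum of the two left-hand sides is the coefficient of $H$ in $w_1(F)$.
The remaining terms contribute at most $6\kappa$ from $S$ and at most $6\kappa$ from the dots.
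So if one of the inequalities is strict, then $w_1(F)\leq3H+12\kappa<4H+6\kappa$.

Assume that both are equalities, so that $n_J=n_K=2-n_L$.
Let $\sigma\leq\sigma'$ be the indices of the two vertices of $F$ of type $K$ or $L$.
Then $F$ has no dot at $d_\tau$ for $\tau\leq\sigma$, and at most one for $\sigma<\tau\leq\sigma'$.
Its dots therefore weigh at most
\[
2(\sigma'-\sigma)+6(\kappa-\sigma')=6\kappa-3(\sigma+\sigma')-(\sigma'-\sigma).
\]
Each of the nodes $c_1,\ldots,c_{\kappa+1}$ is contained in all vertices of type $L$, and hence in at most $n_K$ vertices of $F$ of type $J$ or $K$.
A vertex of index $\tau$ contains $\tau$ of these nodes if it has type $J$, and $\kappa+1-\tau$ of them if it has type $K$.
By double counting, the sum of the indices of type $J$ in $F$ is at most the sum of the indices of type $K$.
Thus $w_1(F\cap S)\leq4H+3(\sigma+\sigma')$, and $w_1(F)\leq4H+6\kappa-(\sigma'-\sigma)$.

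If $w_1(F)=4H+6\kappa$, then $\sigma=\sigma'$, so the two vertices are $K_\sigma$ and $L_\sigma$.
Moreover, the single vertex of type $J$ has index $\sigma$, and all dots beyond $d_\sigma$ are in $F$.
\end{proof}

\begin{theorem}\label{theo:tight}
An instance of \textsc{Multicolored Clique} with $k\geq3$ parts of size $q$ can be transformed in polynomial time into an equivalent instance of \textsc{Subset Feedback Vertex Set} on an undirected path graph of leafage at most $k$, with $O(k^2q^2)$ vertices and positive integer weights bounded by $(kq)^{O(1)}$.
\end{theorem}
\begin{proof}
The host tree is a spider with $k$ copies of the leg above, each with its own local vertices.
We add the following \emph{central} vertices. None of them is in $S$, and all of them contain the center.
\begin{itemize}
\item The \emph{link into leg $1$} is the path $x^1$ from the center to the node $b_0$ of leg $1$.
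\item For $i<k$ and each state $\beta=(u,\sigma)$, there is a \emph{link into leg $i+1$}.
It is the path $x^{i+1}_\beta$ from the node $a_{\pi(\beta)-1}$ of leg $i$ to the node $b_{\sigma+u}$ of leg $i+1$.
\item For $i<j$ and $s,t\in[q]$, the \emph{pair vertex} $y^{ij}_{st}$ is the path from the node $a_{\pi(s,0)-1}$ of leg $i$ to the node $a_{\pi(t,0)-1}$ of leg $j$.
\end{itemize}
The resulting graph $G$ has $O(k^2q^2)$ vertices, and all of them are represented by paths.

Let $h_{ij}(s,t)=1$ if $v_i^s$ and $v_j^t$ are adjacent in $\Gamma$.
Let $h_{ij}(s,t)=0$ otherwise, including when $s=0$ or $t=0$.
Besides $w_1$, we use three further integer functions on the vertices of $G$. All values that are not specified are zero.
\begin{itemize}
\item Every link has $w_2=1$.
\item For $\beta=(u,\sigma)$, we put $w_3(x^{i+1}_\beta)=\pi(\beta)+\sigma+u$.
The vertex $J_\beta$ has $w_3=-\pi(\beta)-\sigma$ on the legs $1,\ldots,k-1$, and $w_3=-\sigma$ on leg $k$.
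\item On every leg, $w_4(J_{(u,\sigma)})=-3u\sigma$. For the pair vertices,
\[
w_4(y^{ij}_{st})=3+h_{ij}(s,t)-h_{ij}(s-1,t)-h_{ij}(s,t-1)+h_{ij}(s-1,t-1)\geq1 .
\]
\end{itemize}
The actual weight is $w=M^3w_1+M^2w_2+Mw_3+w_4$, where $M=1+\sum_v(|w_2(v)|+|w_3(v)|+|w_4(v)|)$.
By the choice of $M$, comparing two sets by $w$ is the same as comparing them lexicographically by $(w_1,w_2,w_3,w_4)$.
For every vertex the first non-zero entry of this vector is positive.
So the weights are positive, and they are bounded by $(kq)^{O(1)}$.

For $\mathbf u=(u_1,\ldots,u_k)\in[q]^k$, put $\sigma_i=u_1+\cdots+u_{i-1}$ and $\alpha_i=(u_i,\sigma_i)$.
We call a set \emph{regular for $\mathbf u$} if it consists of $F_{\alpha_i}$ on each leg $i$, the links $x^1,x^2_{\alpha_1},\ldots,x^k_{\alpha_{k-1}}$, and some pair vertices $y^{ij}_{st}$ with $s\leq u_i$ and $t\leq u_j$.

\begin{claim}\label{claim:regular}
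The $S$-forests of $G$ that maximize $(w_1,w_2,w_3)$ lexicographically are exactly the regular sets, and the maximum is $(k(4H+6\kappa),k,0)$.
\end{claim}
\begin{claimproof}
By Lemma~\ref{lem:leg}, an $S$-forest $F$ maximizes $w_1$ if and only if its local vertices on each leg $i$ form a set $F_{\alpha_i}$, for some state $\alpha_i=(u_i,\sigma_i)$.
On leg $i$, no vertex of $F_{\alpha_i}$ contains a node before $a_{\pi(\alpha_i)}$.
The nodes from $a_{\pi(\alpha_i)}$ to $b_{\sigma_i}$ are contained only in $J_{\alpha_i}$, and $b_{\sigma_i+1}$ is contained in $J_{\alpha_i}$ and $L_{\sigma_i}$.
Hence a set of central vertices completes these local vertices to an $S$-forest if and only if
\begin{itemize}
\item[$(*)$] on each leg $i$, at most one of them contains $a_{\pi(\alpha_i)}$ and none contains $b_{\sigma_i+1}$.
\end{itemize}
In particular, $F$ has at most one link into each leg, and $w_2(F)\leq k$.

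Suppose that $w_2(F)=k$.
For $i<k$, let $x^{i+1}_{\beta_i}$ be the link of $F$ into leg $i+1$, where $\beta_i=(u_i',\sigma_i')$.
On leg $i$, the node $a_{\pi(\alpha_i)}$ is contained in the link into that leg, and so in no other central vertex of $F$.
Thus $(*)$ is equivalent to the inequalities $\pi(\beta_i)\leq\pi(\alpha_i)$ and $\sigma_i'+u_i'\leq\sigma_{i+1}$ for all $i<k$, together with $s\leq u_i$ and $t\leq u_j$ for all $y^{ij}_{st}\in F$.
It follows that
\[
w_3(F)=-\sigma_1+\sum_{i<k}\big(\pi(\beta_i)-\pi(\alpha_i)\big)+\sum_{i<k}\big(\sigma_i'+u_i'-\sigma_{i+1}\big)\leq0 .
\]
Equality holds if and only if $\sigma_1=0$ and, for all $i<k$, both $\beta_i=\alpha_i$ and $\sigma_{i+1}=\sigma_i+u_i$.
This says that $F$ is regular.
Conversely, every regular set satisfies $(*)$ and attains all three bounds.
\end{claimproof}

Among the sets that are regular for $\mathbf u$, the one with all permitted pair vertices maximizes $w_4$.
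The sum over these pair vertices telescopes, so the value of $w_4$ on this set is
\[
\sum_{i<j}\big(3u_iu_j+h_{ij}(u_i,u_j)\big)-3\sum_{j\in[k]}u_j\sigma_j=\sum_{i<j}h_{ij}(u_i,u_j).
\]
This is the number of edges of $\Gamma$ among $v_1^{u_1},\ldots,v_k^{u_k}$.
By Claim~\ref{claim:regular}, $\Gamma$ has a multicolored clique if and only if $G$ has an $S$-forest of weight at least $M^3k(4H+6\kappa)+M^2k+\binom k2$.
\end{proof}

\begin{corollary}\label{cor:tight}
Fix $\ell\geq5$.
If \textsc{Subset Feedback Vertex Set} can be solved in $O(n^c)$ time on undirected path graphs of leafage at most $\ell$ with polynomially bounded integer weights, then $\ell$-\textsc{Clique} on $q$ vertices can be solved in $O(q^{2c}+q^4)$ time.
In particular, under the combinatorial clique hypothesis no combinatorial algorithm achieves $c<\ell/2$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{theo:tight} with $k=\ell$.
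The graph has $O(q^2)$ vertices, and its edges can be listed directly in $O(q^4)$ time.
\end{proof}

The first statement of the corollary applies to all algorithms.
Let $\omega$ be the exponent of matrix multiplication.
A running time $f(\ell)n^{\gamma\ell+O(1)}$ with $\gamma<\omega/6$ would improve, for large $k$, on the $q^{\omega k/3+O(1)}$ bound of Ne\v{s}et\v{r}il and Poljak~\cite{NP} for $k$-\textsc{Clique}.

\section{Unweighted SFVS on graphs with bounded leafage}\label{sec:unweighted}
We again begin with a single leg, which we call a \emph{comparison leg}.
Its optimal solutions contain two chains of paths from $S$.
A chain can start late only if the other one starts early.

Let $p=2q$ and $\lambda=2p+1$.
The nodes of the leg are the integers from $-p$ to $(p+1)\lambda$ in their natural order, and $-p$ is adjacent to the center.
A \emph{phase} is a non-zero integer $j$ with $|j|\leq p$.
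Let $g(j)=j-1$ if $j>0$ and $g(j)=j+1$ if $j<0$. The function $g$ is non-decreasing.
The leg carries the following local vertices.
\begin{itemize}
\item For every \emph{round} $t\in\{0,\ldots,p-1\}$ and every phase $j$, there is a vertex $I_{t,j}\in S$.
Its path runs from $t\lambda+j$ to $(t+1)\lambda+g(j)-1$.
\item For every even $e\in[p]$, there are four vertices outside $S$, called \emph{rays}.
Their paths run from $e\lambda$ to the end of the leg.
\end{itemize}
All vertices of round $t$ contain the node $\mu_t=t\lambda+p$, and all vertices of round $t+1$ start after $\mu_t$.

For even $e\in[p]$, let $R_e$ consist of the vertices $I_{t,e-t}$ and $I_{t,-(e-t)}$ for $0\leq t<e$, together with all rays that start at $e\lambda$ or later.
Its vertices of positive phase partition the nodes from $e$ to $e\lambda-1$.
Its vertices of negative phase partition the nodes from $-e$ to $e\lambda-1$.
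Hence $R_e$ is an $S$-forest, and it has $2e+2(p-e)+4=2p+4$ vertices.

\begin{lemma}\label{lem:comparison}
Every $S$-forest $F$ of local vertices of a comparison leg has at most $2p+4$ vertices.
If $|F|=2p+4$, then $F$ has exactly two vertices of round $0$, and the sum of their phases is at most $0$.
\end{lemma}
\begin{proof}
There are only $2p$ rays, so we may assume that $F$ meets $S$.
Let $e-1$ be the last round that meets $F$.
Call a ray \emph{early} if it starts before $e\lambda$, and \emph{late} otherwise.
Early rays contain $\mu_{e-1}$, so round $e-1$ and the early rays together contribute at most two vertices to $F$.
Each previous round also contributes at most two.
The number of late rays is $2(p-e)+4$ if $e$ is even, and $2(p-e)+2$ if $e$ is odd.
Thus $|F|\leq2p+4$.

Suppose that equality holds.
Then $e$ is even, $F$ has all late rays, and $F$ has two vertices in each of the rounds $0,\ldots,e-2$.
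As $e$ is even, every early ray contains $\mu_{e-2}$, so no early ray is in $F$.
Hence $F$ has two vertices in round $e-1$ as well.
For $t<e$, let $j_t<j'_t$ be the phases of the two vertices of round $t$.
Four rays of $F$ contain the node $e\lambda$, so no vertex of $F\cap S$ does.
This gives $g(j'_{e-1})\leq0$.
Therefore $j'_{e-1}\leq1$ and $j_{e-1}\leq-1$, and so
\begin{equation}\label{eq:last}
j_{e-1}+j'_{e-1}\leq0 .
\end{equation}

For $t\leq e-2$ we have
\begin{equation}\label{eq:step}
j_{t+1}\geq g(j_t)\qquad\text{and}\qquad j'_{t+1}\geq g(j'_t).
\end{equation}
Indeed, if the first inequality fails, then the node $(t+1)\lambda+j_{t+1}$ is contained in $I_{t+1,j_{t+1}}$ and in both vertices of $F$ of round $t$.
If the second fails, then the node $(t+1)\lambda+j'_{t+1}$ is contained in $I_{t,j'_t}$ and in both vertices of $F$ of round $t+1$.
Both cases contradict Observation~\ref{obs:safe}.

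Suppose that $j_t+j'_t>0$ for some $t\leq e-2$. Then $j'_t>0$.
If $j_t<0$, then $g(j_t)+g(j'_t)=j_t+j'_t$, and~\eqref{eq:step} gives $j_{t+1}+j'_{t+1}>0$.
If $j_t>0$, then~\eqref{eq:step} gives $j'_{t+1}>j_{t+1}\geq0$, with the same conclusion.
So a positive sum in round $0$ would persist until round $e-1$, contrary to~\eqref{eq:last}.
\end{proof}

As in the weighted reduction of~\cite{PT}, we encode a vertex by complementary positions on two legs and use a separate leg for each pair of parts.
Lemma~\ref{lem:comparison} takes over the role of the weights.

\begin{theorem}\label{theo:unweighted}
Unweighted \textsc{Subset Feedback Vertex Set} on chordal graphs is W[1]-hard parameterized by the leafage.
\end{theorem}
\begin{proof}
We reduce from \textsc{Multicolored Clique}. The host tree is a spider.
For each $i\in[k]$ it has two comparison legs, $i^+$ and $i^-$.
The \emph{position} of $v_i^s$ is $2s$ on $i^+$ and $2(q+1-s)$ on $i^-$. Both are even numbers in $[p]$.
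We say that a vertex \emph{stops before} $a$ on a comparison leg if the nodes of the leg that it contains are exactly those smaller than $a$.

We create $k+\binom k2$ \emph{classes} of central vertices. None of these vertices is in $S$, and all of them contain the center.
\begin{itemize}
\item The class $X_i$ has a vertex $x_v$ for each $v\in V_i$.
On each of the legs $i^+$ and $i^-$, it stops before the position of $v$.
\item For $i<j$, the class $X_{ij}$ has a vertex $y_{uv}$ for each edge $uv$ of $\Gamma$ with $u\in V_i$ and $v\in V_j$.
On $i^+$ and $i^-$, it stops before the negative of the position of $u$.
On $j^+$ and $j^-$, it stops before the negative of the position of $v$.
\end{itemize}
Each class also has its own \emph{guard leg} with $q^2$ nodes, and every member of the class contains this whole leg.
Each node of a guard leg carries one single-node vertex of $S$, called a \emph{guard}.
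A central vertex enters no legs other than those mentioned.
The resulting graph $G$ is built in polynomial time and has leafage at most $3k+\binom k2$.
We show that $\Gamma$ has a multicolored clique if and only if $G$ has an $S$-forest with at least
\[
\theta=2k(2p+4)+\Big(k+\binom k2\Big)(q^2+1)
\]
vertices.

For the forward direction, take the central vertices of the vertices and edges of the clique, and take all guards.
On each comparison leg take $R_e$, where $e$ is the position of the corresponding clique vertex $v$.
This gives $\theta$ vertices.
Every node of a guard leg is contained in two of them, and no vertex of $S$ contains the center.
On a comparison leg, no chosen vertex of $S$ contains a node smaller than $-e$.
The nodes from $-e$ to $e-1$ are contained only in $x_v$ and $I_{0,-e}$.
The remaining nodes are contained only in vertices of $R_e$.
By Observation~\ref{obs:safe}, the chosen set is an $S$-forest.

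For the reverse direction, let $F$ be an $S$-forest with $|F|\geq\theta$.

\begin{claim}\label{claim:count}
The set $F$ has exactly one vertex of each class and exactly $2p+4$ local vertices on each comparison leg.
\end{claim}
\begin{claimproof}
A class has at most $q^2$ members.
If $F$ has two or more of them, then it has none of their guards.
So a class and its guards contribute at most $q^2+1$ vertices, with equality only if $F$ has exactly one member.
By Lemma~\ref{lem:comparison}, a comparison leg contributes at most $2p+4$ local vertices.
These bounds add up to $\theta$, so all of them are attained.
\end{claimproof}

\begin{claim}\label{claim:compare}
If two central vertices $x,y\in F$ stop before $a$ and $-a'$, respectively, on the same comparison leg, where $a,a'\in[p]$, then $a\leq a'$.
\end{claim}
\begin{claimproof}
By Claim~\ref{claim:count} and Lemma~\ref{lem:comparison}, $F$ has vertices $I_{0,j}$ and $I_{0,j'}$ on this leg with $j<j'$ and $j+j'\leq0$.
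If $j<-a'$, then the node $j$ is contained in $x$, $y$ and $I_{0,j}$.
If $j'<a$, then the node $j'$ is contained in $x$, $I_{0,j}$ and $I_{0,j'}$.
Both cases contradict Observation~\ref{obs:safe}.
Hence $a-a'\leq j'+j\leq0$.
\end{claimproof}

Let the member of $X_i$ in $F$ correspond to $v_i^{s_i}$.
Consider a vertex $y\in F$ whose edge has an endpoint $v_i^s$ in $V_i$.
Claim~\ref{claim:compare} gives $s_i\leq s$ on the leg $i^+$, and $q+1-s_i\leq q+1-s$ on the leg $i^-$.
Thus $s=s_i$.
Consequently, the member of $X_{ij}$ in $F$ corresponds to an edge between $v_i^{s_i}$ and $v_j^{s_j}$, and $v_1^{s_1},\ldots,v_k^{s_k}$ form a clique.
\end{proof}

\section{Concluding Remarks}
We solved SFVS in $\ell^{O(\ell)}n^{(\ell+3)/2}$ time on chordal graphs of leafage $\ell\geq 3$.
Under the combinatorial clique hypothesis, no combinatorial algorithm has a smaller coefficient of $\ell$ in the exponent.
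Removing the weights does not make the problem fixed-parameter tractable, unless $\mathrm{FPT}=\mathrm{W}[1]$.
As observed in~\cite{PT}, \textsc{Subset Odd Cycle Transversal} coincides with SFVS on chordal graphs, so all three theorems apply to it as well.

Several questions remain.
Our upper and lower bounds on the exponent differ by an additive $3/2$.
For algorithms that may use fast matrix multiplication, our reduction from \textsc{Clique} is an obstacle only to coefficients below $\omega/6$, and we do not know whether a coefficient below $1/2$ can be reached.
Finally, Theorem~\ref{theo:tight} needs weights, whereas Theorem~\ref{theo:unweighted} uses $\Theta(k^2)$ leaves.
It is therefore still possible that the unweighted problem has a smaller exponent than the weighted one.

\begin{thebibliography}{99}

\bibitem{ABV}
A.~Abboud, A.~Backurs, and V.~Vassilevska~Williams.
\newblock If the current clique algorithms are optimal, so is Valiant's parser.
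\newblock {\em SIAM J. Comput.}, 47(6):2527--2555, 2018.

\bibitem{AV}
J.~Alman and V.~Vassilevska~Williams.
\newblock Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
\newblock arXiv:2610.06783, 2026.

\bibitem{BDT}
A.~Backurs, N.~Dikkala, and C.~Tzamos.
\newblock Tight hardness results for maximum weight rectangles.
\newblock In {\em Proceedings of ICALP 2016}. arXiv:1602.05837.

\bibitem{BPT}
B.~Bergougnoux, C.~Papadopoulos, and J.~A. Telle.
\newblock Node multiway cut and subset feedback vertex set on graphs of bounded mim-width.
\newblock In {\em Proceedings of WG 2020}, pages 388--400, 2020.

\bibitem{Chan}
T.~M. Chan.
\newblock A (slightly) faster algorithm for Klee's measure problem.
\newblock {\em Comput. Geom.}, 43(3):243--250, 2010.

\bibitem{CIMY}
T.~M. Chan, R.~Itakura, Z.~Ma, and Y.~Yu.
\newblock The 3-uniform hyperclique hypothesis is false.
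\newblock arXiv:2611.06813, 2026.

\bibitem{DEM}
D.~P. Dobkin, D.~Eppstein, and D.~P. Mitchell.
\newblock Computing the discrepancy with applications to supersampling patterns.
\newblock {\em ACM Trans. Graph.}, 15(4):354--376, 1996.

\bibitem{FHRV}
M.~R. Fellows, D.~Hermelin, F.~A. Rosamond, and S.~Vialette.
\newblock On the parameterized complexity of multiple-interval graph problems.
\newblock {\em Theor. Comput. Sci.}, 410(1):53--61, 2009.

\bibitem{FGR}
F.~V. Fomin, P.~A. Golovach, and J.-F. Raymond.
\newblock On the tractability of optimization problems on $H$-graphs.
\newblock {\em Algorithmica}, 82(9):2432--2473, 2020.

\bibitem{FHKPV}
F.~V. Fomin, P.~Heggernes, D.~Kratsch, C.~Papadopoulos, and Y.~Villanger.
\newblock Enumerating minimal subset feedback vertex sets.
\newblock {\em Algorithmica}, 69(1):216--231, 2014.

\bibitem{GMSST}
E.~Galby, D.~Marx, P.~Schepper, R.~Sharma, and P.~Tale.
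\newblock Domination and cut problems on chordal graphs with bounded leafage.
\newblock In {\em Proceedings of IPEC 2022}. arXiv:2208.02850.

\bibitem{Gavril}
F.~Gavril.
\newblock The intersection graphs of subtrees in trees are exactly the chordal graphs.
\newblock {\em J. Comb. Theory, Ser. B}, 16:47--56, 1974.

\bibitem{HS}
M.~Habib and J.~Stacho.
\newblock Polynomial-time algorithm for the leafage of chordal graphs.
\newblock In {\em Proceedings of ESA 2009}, pages 290--300, 2009.

\bibitem{LMW}
I.-J. Lin, T.~A. McKee, and D.~B. West.
\newblock The leafage of a chordal graph.
\newblock {\em Discuss. Math. Graph Theory}, 18(1):23--48, 1998.

\bibitem{NP}
J.~Ne\v{s}et\v{r}il and S.~Poljak.
\newblock On the complexity of the subgraph problem.
\newblock {\em Comment. Math. Univ. Carolin.}, 26(2):415--419, 1985.

\bibitem{OY}
M.~H. Overmars and C.-K. Yap.
\newblock New upper bounds in Klee's measure problem.
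\newblock {\em SIAM J. Comput.}, 20(6):1034--1045, 1991.

\bibitem{PT19}
C.~Papadopoulos and S.~Tzimas.
\newblock Polynomial-time algorithms for the subset feedback vertex set problem on interval graphs and permutation graphs.
\newblock {\em Discret. Appl. Math.}, 258:204--221, 2019.

\bibitem{PT}
C.~Papadopoulos and S.~Tzimas.
\newblock Computing subset feedback vertex set via leafage.
\newblock arXiv:2103.03035, 2021.
\newblock Journal version: Computing a minimum subset feedback vertex set on chordal graphs parameterized by leafage, {\em Algorithmica}, 86, 2024.

\bibitem{Pietrzak}
K.~Pietrzak.
\newblock On the parameterized complexity of the fixed alphabet shortest common supersequence and longest common subsequence problems.
\newblock {\em J. Comput. Syst. Sci.}, 67(4):757--771, 2003.

\bibitem{TWSZ}
Y.~Tamura, D.~Wakayama, A.~Suzuki, and X.~Zhou.
\newblock Minimum membership dominating set and its generalization: leafage vs.\ asteroidal number.
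\newblock arXiv:2611.13392, 2026.

\end{thebibliography}

\end{document}
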